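\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue,linktocpage]{hyperref}
\setlist[enumerate]{label=\textnormal{(\Alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\GL}{GL}
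\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Homomorphisms and tensor representations]{Homomorphisms and tensor representations of\\ unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the representations over complete rank rings of the unit group $\GL(R)$ of an arbitrary non-discrete irreducible, continuous ring $R$. Every irreducible rank-continuous representation arises from finitely many commuting ring homomorphisms and anti-homomorphisms by a Schur--Weyl construction, and every rank-continuous representation degenerates to a sum of representations so constructed. For von Neumann's ring $\Mat_\infty(K)$ over any field $K$, every rank-continuous representation is itself such a sum, in a unique way. Continuity is automatic for separable targets. As a consequence, a non-trivial homomorphism from $\GL(R)$ to the unit group of a separable irreducible, continuous ring $S$ forces $R$ or its opposite to embed into a corner of an ultrapower of $S$.
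\end{abstract}

\subjclass[2020]{16E50, 20G05, 22A25, 06C20}
\keywords{Continuous ring, unit group, rank metric, abstract homomorphism, Schur--Weyl duality}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

This paper is concerned with homomorphisms defined on the unit group $\GL(R)$ of a non-discrete irreducible, continuous ring $R$. Continuous rings go back to von Neumann~\cite{vN}. They are the regular rings whose principal right ideals form a continuous geometry, and they take the place of matrix rings when dimension is allowed to vary continuously. An irreducible, continuous ring carries exactly one rank function $\rk$, and it is complete for the metric $\rk(x-y)$. This metric is non-discrete unless the ring is a matrix ring over a division ring. The standard example is the completion $\Mat_\infty(K)$, for the normalized rank, of the union of the matrix algebras
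\[
K \, \subseteq \, \Mat_2(K) \, \subseteq \, \Mat_4(K) \, \subseteq \, \ldots
\]
over a field $K$~\cite{Halperin}. Further examples are the rank ultraproducts of matrix rings and the rings of operators affiliated with $\mathrm{II}_1$ factors.

Much has recently been learned about the groups $\GL(R)$. Carderi and Thom~\cite{CT} showed that, for a finite field $K$, the group $\GL(\Mat_\infty(K))$ is extremely amenable and has no non-trivial continuous unitary representation. For arbitrary $R$, Bernard and Schneider~\cite{BS} bounded the commutator width of $\GL(R)$ and proved that all homomorphisms from $\GL(R)$ to separable topological groups are continuous. Schneider~\cite{Sch1,Sch2} proved that $\GL(R)$ is simple modulo its center, and Schneider and Thom~\cite{ST} ruled out non-trivial continuous unitary representations in general (see also~\cite{Jiang}). Hence these groups have no representation theory on Hilbert space, and the natural spaces for them to act on are modules over rank rings.

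For classical groups, automatic continuity is the first half of a rigidity theory. The second half, due to Borel and Tits~\cite{BT}, says that abstract homomorphisms of isotropic simple algebraic groups with Zariski dense image are algebraic, up to a homomorphism of fields. For continuous rings, as far as we know, only isomorphisms have been understood. Ehrlich~\cite{Ehrlich} recovered a continuous geometry from the unit group in characteristic different from two, and isomorphisms of general linear groups over associative rings are described in~\cite{GM,Zelmanov}. Our aim is to describe homomorphisms.

Ring homomorphisms and anti-homomorphisms cannot account for all of them, since $g \mapsto g \otimes g$ is Lipschitz for the normalized rank. We therefore introduce the following objects. Let $S$ be a complete rank ring which is an algebra over some field, for instance any irreducible, continuous ring. By a \emph{module} we mean a finitely generated projective right $S$-module, and \emph{submodules} are understood to be finitely generated. A \emph{representation} of $\GL(R)$ on a module $M$ is a homomorphism $\pi \colon \GL(R) \to \GL(\End M)$. For $M=S$, this is just a homomorphism $\GL(R) \to \GL(S)$. Continuity refers to the rank metrics, and $\pi$ is \emph{irreducible} if $M$ has exactly two invariant submodules.

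Let $k,l \in \N=\{0,1,2,\ldots\}$, $N \defeq k+l$ and $W \defeq \Sym(k) \times \Sym(l) \leq \Sym(N)$. A \emph{$(k,l)$-module} is a module $X$ together with
\begin{itemize}
\item[---] unital ring homomorphisms $\phi_1,\ldots,\phi_k$ and unital ring anti-homomorphisms $\phi_{k+1},\ldots,\phi_N$ from $R$ to $\End X$, with pairwise commuting images,
\item[---] an action of $W$ on $X$ such that $w\phi_i(x)w^{-1} = \phi_{w(i)}(x)$.
\end{itemize}
The group $\GL(R)$ acts on $X$ by
\begin{equation}\label{eq:tau}
\tau(g) \, \defeq \, \phi_1(g)\cdots\phi_k(g)\,\phi_{k+1}\bigl(g^{-1}\bigr)\cdots\phi_N\bigl(g^{-1}\bigr),
\end{equation}
and hence on the module of coinvariants $X_W \defeq X/\sum_{w\in W}(w-1)X$. The classical model is $X = V^{\otimes k} \otimes (V^*)^{\otimes l} \otimes U$, for a finite-dimensional vector space $V$ and a representation $U$ of $W$, which yields the Schur functors. A \emph{tensor representation} is a completed direct sum of representations $X^{k,l}_W$, with one $(k,l)$-module $X^{k,l}$, possibly zero, for each $(k,l) \in \N^2$. Our first main result is the following.

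\begin{thm}[Theorem~\ref{thm:irreducible}]\label{thm:A}
Let $R$ be a non-discrete irreducible, continuous ring. Then $X \mapsto X_W$ induces a bijection from the isomorphism classes of irreducible $(k,l)$-modules, $(k,l) \in \N^2$, onto the isomorphism classes of irreducible continuous representations of $\GL(R)$ over $S$.
\end{thm}

Here a $(k,l)$-module is irreducible if it has exactly two submodules invariant under $W$ and all the $\phi_i$. The theorem applies to every continuous homomorphism $\GL(R) \to \GL(S)$ whose image spans a dense subring of an irreducible, continuous ring~$S$, which is the counterpart of the hypothesis of Borel and Tits.

For von Neumann's rings, irreducibility is not needed. In analogy with $\mathrm{II}_1$ factors, we call $R$ \emph{McDuff} if it contains a nested sequence of systems of $2^j \times 2^j$ matrix units which, together with its centralizer, generates a dense subring. This holds for $\Mat_\infty(K)$, even if $K$ is only a division ring.

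\begin{thm}[Theorem~\ref{thm:mcduff}]\label{thm:B}
If $R$ is McDuff, then every continuous representation of $\GL(R)$ over $S$ is a tensor representation, and the modules $X^{k,l}$ are determined up to isomorphism.
\end{thm}

Some hypothesis on $R$ is necessary here. As in the work of Borel and Tits, derivations of fields produce non-split extensions (Remark~\ref{rem:derivations}). However, all such extensions can be removed by passing to associated graded representations.

\begin{thm}[Theorem~\ref{thm:degeneration}]\label{thm:C}
Let $R$ be a non-discrete irreducible, continuous ring and let $\pi$ be a continuous representation of $\GL(R)$ over $S$. There is a family of finite chains of invariant submodules such that an ultraproduct of the associated graded representations is a tensor representation over the corresponding rank ultrapower of~$S$. It is non-trivial if $\pi$ is.
\end{thm}

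If $S$ is separable, then these theorems cover all abstract homomorphisms, by~\cite[Theorem~1.3]{BS}. For arbitrary $S$, a discontinuous representation keeps all non-central elements at a fixed positive distance from the identity (Proposition~\ref{prop:dichotomy}). An example of that kind is the regular representation in the ring affiliated with the group von Neumann algebra.

The first consequence is that homomorphisms of groups force embeddings of rings.

\begin{cor}\label{cor:embedding}
Let $R$ and $S$ be irreducible, continuous rings, with $R$ non-discrete.
\begin{enumerate}
\item There is a non-trivial continuous homomorphism from $\GL(R)$ to the unit group of an ultrapower of $S$ if and only if $R$ or $R^{\op}$ embeds into a corner of an ultrapower of $S$.
\item If $R$ is McDuff, then the same equivalence holds with $S$ in place of its ultrapowers.
\end{enumerate}
In particular, if $R$ and $S$ differ in characteristic, then every continuous homomorphism $\GL(R) \to \GL(S)$ is trivial.
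\end{cor}

Over prime fields, the classification becomes numerical. Call $\pi,\pi' \colon \GL(R) \to \GL(S)$ \emph{approximately conjugate} if $\pi'$ is a pointwise limit of a net of conjugates of $\pi$.

\begin{cor}\label{cor:prime}
Let $F$ be a prime field and let $S$ be a non-discrete irreducible, continuous ring of the same characteristic. Assigning to a continuous homomorphism $\GL(\Mat_\infty(F)) \to \GL(S)$ the numbers $\dim X_W^{k,l}$ gives a bijection from the approximate conjugacy classes onto the probability distributions on $\N^2$.
\end{cor}

The form of these results recalls the theorem of Kirillov and Olshanski~\cite{Kirillov,Olshanski} on the unitary group of a Hilbert space. Tensor representations of unitary groups of $\mathrm{II}_1$ factors were studied by Nessonov~\cite{Nessonov}, and Harman~\cite{Harman} proved related rigidity results for sequences of representations of $\mathrm{SL}_n(\Z)$ of polynomial growth. From Olshanski's approach we borrow the use of projections onto the fixed vectors of large subgroups, and from Eilenberg and Mac Lane~\cite{EM} the idea of measuring degree by cross effects. In our setting there is no inner product to provide such projections, and no restriction on the characteristic. Instead, a commutative subgroup of finite exponent decomposes any continuous representation according to finite configurations of ``particles'' in the unit interval. We show that a representation is a tensor representation precisely if particles are neither created nor annihilated. We then show that the vectors on which a given ring element creates no particles form an invariant submodule, and we bound its codimension.

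This article is organized as follows. Sections~\ref{sec:rings} and~\ref{sec:modules} contain preliminaries on continuous rings and on representations. Section~\ref{sec:degree} treats representations of degree one by pure algebra. Particle configurations are introduced in Section~\ref{sec:occupation} and used in Section~\ref{sec:split} to characterize tensor representations. Section~\ref{sec:invariant} constructs invariant submodules and completes the proofs of the three theorems. The corollaries are deduced in Section~\ref{sec:corollaries}.

\section{Continuous rings and their unit groups}\label{sec:rings}

In this section we fix notation and collect the facts about the source ring that we need. From now on, $R$ is a non-discrete irreducible, continuous ring and $G \defeq \GL(R)$. We write $[g,h] \defeq ghg^{-1}h^{-1}$. For idempotents, $e \leq f$ means $ef=fe=e$. Following~\cite[Section~5]{BS}, we put
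\[
\Gamma(e) \, \defeq \, \GL(eRe)+1-e \, \leq \, G .
\]
If $e$ and $f$ are orthogonal, then $\Gamma(e)$ and $\Gamma(f)$ commute.

\begin{remark}\label{rem:facts}
See~\cite[Sections~4 and~6]{BS} for proofs of, or references for, the first three items.
\begin{enumerate}
\item The ring $R$ is simple, and its non-zero corners $eRe$ are again non-discrete irreducible, continuous rings. A unital homomorphism or anti-homomorphism from $R$ to a rank ring preserves the normalized rank.
\item If $e \leq e'$ are idempotents and $\rk e \leq s \leq \rk e'$, then some idempotent between $e$ and $e'$ has rank $s$. Orthogonal idempotents of equal rank with sum $1$ form the diagonal of a system of matrix units.
\item Idempotents of equal rank are conjugate under $G$, and so are elements of square zero and equal rank. It follows that two finite families of orthogonal idempotents with matching ranks are simultaneously conjugate.
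\item The ring $R$ is unit-regular, and so has stable rank one~\cite[Corollary~13.23, Proposition~4.12]{Goodearl}.
\item\label{rem:width} Every element of $G$ is a product of $7$ commutators~\cite[Corollary~1.2]{BS}.
\end{enumerate}
\end{remark}

The next lemma is a bounded form of an observation in~\cite[Section~3]{Sch2}.

\begin{lem}\label{lem:elementary}
For every $m \geq 2$ there is a number $L(m)$ such that, for each decomposition $R = \Mat_m(A)$, every element of $G$ is a product of $L(m)$ elementary matrices. The number $L(m)$ does not depend on $R$. Moreover, $R$ is additively generated by $G$.
\end{lem}

\begin{proof}
Since $A$ has stable rank one, a number of elementary operations bounded in terms of $m$ reduces any element of $G$ to the form $\mathrm{diag}(u,1,\ldots,1)$. By Remark~\ref{rem:facts}\ref{rem:width}, $u$ is a product of $7$ commutators in $\GL(A)$. Now
\[
\mathrm{diag}([v,w],1) \, = \, \mathrm{diag}\bigl(v,v^{-1}\bigr)\,\mathrm{diag}\bigl(w,w^{-1}\bigr)\,\mathrm{diag}\bigl((wv)^{-1},wv\bigr),
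\]
and each factor is a product of six elementary matrices. For the last assertion, note that the additive span of $G$ is a subring containing all matrices with a single, off-diagonal entry.
\end{proof}

Call an idempotent \emph{dyadic} if its rank is a dyadic rational.

\begin{lem}\label{lem:units}
Let $f \in R$ be an idempotent, $x \in fR$ and $y \in Rf$. There is an idempotent $h \leq f$ with $hx=x$, $yh=y$ and $\rk h \leq \rk x+\rk y$. If $f$ is dyadic, then $h$ may be chosen dyadic at the cost of an arbitrarily small increase in rank.
\end{lem}

\begin{proof}
Take an idempotent $u$ with $uR=xR$. Then $h_1 \defeq uf$ is an idempotent below $f$ with $h_1x=x$ and $\rk h_1 \leq \rk x$. Symmetrically, there is an idempotent $h_2 \leq f-h_1$ with $y(f-h_1)h_2=y(f-h_1)$ and $\rk h_2 \leq \rk y$. Put $h \defeq h_1+h_2$, and enlarge $h$ within $f$ if necessary.
\end{proof}

We shall index matrix units by subintervals of $[0,1)$. For a power $n$ of two, a \emph{cell of level $n$} is an interval $[\frac in,\frac{i+1}n)$ with $0 \leq i<n$. A \emph{dyadic set} is a finite union $C$ of cells; its measure is denoted by $|C|$ and its complement by $C^c$. A \emph{tower} in $R$ is a family $(e_{ab})$, indexed by the pairs of cells of equal level, such that the members of each level form a system of matrix units and $e_{ab}=e_{a'b'}+e_{a''b''}$, where $a',b'$ are the left and $a'',b''$ the right halves of $a,b$. Towers exist by Remark~\ref{rem:facts}.

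Given a tower, we put $e_a \defeq e_{aa}$, $e_C \defeq \sum_{a \subseteq C}e_a$ (summed at any sufficiently large level) and $\Gamma(C) \defeq \Gamma(e_C)$. Let $R_n$ be the centralizer of the matrix units of level $n$. Every $x \in R$ has a unique expression $x=\sum_{a,b}x_{ab}e_{ab}$ with $x_{ab} \in R_n$, and we call the $x_{ab}$ the \emph{entries of $x$ at level $n$}. The elementary matrices are
\[
u_{ab}(y) \, \defeq \, 1+ye_{ab} \qquad (a \neq b,\ y \in R_n).
\]
A permutation $\sigma$ of the cells of level $n$ is identified with $\sum_a e_{\sigma(a)a} \in G$. It is then also a permutation of the cells of every higher level.

\section{Representations over rank rings}\label{sec:modules}

We now turn to the target. Throughout, $S$ is a regular ring which is complete for a rank function and is an algebra over some field. The conventions on modules and submodules made in the introduction remain in force.

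\begin{remark}\label{rem:modules}
We use the following standard facts, for which see~\cite[Chapters~1, 9, 16 and~19]{Goodearl}.
\begin{enumerate}
\item Submodules are direct summands. Kernels, images, quotients, finite sums and finite intersections of modules are modules. The rank function of $S$ extends to a faithful additive dimension function with $\dim S=1$. For a module map $T$, we write $\rk T$ for the dimension of its image. Each $\Hom(M',M)$ is complete for the metric $\rk(T-T')$, and all limits of module maps refer to this metric.
\item Monotone sequences of idempotents in $\End M$ converge. The intersection of a decreasing sequence of submodules is a submodule, whose dimension is the limit of the dimensions.
\item The maps preserving a given submodule form a closed subring of $\End M$. The ranks of the maps induced on the factors of an invariant chain add up to at most the original rank, with equality for idempotents.
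\item The dual $M^* \defeq \Hom(M,S)$ is a module over $S^{\op}$, which satisfies the same hypotheses as $S$. A representation $\pi$ on $M$ gives the representation $g \mapsto \pi(g^{-1})^*$ on $M^*$, and invariant submodules correspond by taking annihilators.
\item If $S$ is irreducible, then modules of equal dimension are isomorphic, and a module of dimension at most $1$ is isomorphic to $fS$ for an idempotent $f$.
\end{enumerate}
\end{remark}

We say that $M$ is the \emph{completed direct sum} of countably many submodules if these are the images of orthogonal idempotents whose sum converges to $1$. For an ultrafilter $\cU$, the \emph{ultrapower} $S^{\cU}$ is the quotient of the direct power of $S$ by the ideal of families whose ranks tend to $0$ along $\cU$. It is a complete rank ring, and it is irreducible if $S$ is. Ultraproducts and ultrapowers of modules are formed in the same way.

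The following application of the usual commutator calculus explains why continuity is the natural hypothesis.

\begin{prop}\label{prop:dichotomy}
A representation $\pi$ of $G$ is continuous, or else there is $\delta>0$ such that $\rk(\pi(g)-1) \geq \delta$ for all non-central $g \in G$.
\end{prop}

\begin{proof}
The function $\lambda(g) \defeq \rk(\pi(g)-1)$ is symmetric, subadditive and invariant under conjugation. Let $g$ be non-central. It suffices to show that $\lambda \leq 8L(2)\lambda(g)$ on some neighbourhood of $1$.

By Lemma~\ref{lem:elementary} with $m=16$, there is an elementary matrix $s$ with $h \defeq [g,s] \neq 1$. As $\rk(h-1) \leq \frac18$, Lemma~\ref{lem:units} yields $4 \times 4$ matrix units $(f_{ij})$ with $h \in \Gamma(f_{11})$. Then $[h,1+f_{12}]=1+z$, where $z \defeq (h-1)f_{12} \neq 0$. For $y \in f_{22}Rf_{33}$ we have $[1+z,1+y]=1+zy$, and $\rk(zy)$ takes all values in $[0,\rk z]$. By Remark~\ref{rem:facts}, it follows that $\lambda(1+x) \leq 8\lambda(g)$ whenever $x^2=0$ and $\rk x \leq \rk z$. If $\gamma \in G$ satisfies $\rk(\gamma-1) \leq \frac12\rk z$, then $\gamma \in \Gamma(e)$ for some $e$ with $\rk e \leq \rk z$, so $\gamma$ is a product of $L(2)$ such elements $1+x$.
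\end{proof}

\begin{remark}\label{rem:tuples}
Let $X$ be a $(k,l)$-module and fix a tower in $R$. Since the $\phi_i$ preserve normalized ranks, the representation~\eqref{eq:tau} is continuous. For a tuple $\ba=(a_1,\ldots,a_N)$ of cells of level $n$, put
\[
X(\ba) \, \defeq \, \phi_1(e_{a_1})\cdots\phi_N(e_{a_N})X .
\]
Then $X$ is the direct sum of these $n^N$ mutually isomorphic submodules. We have $\tau(\sigma)X(\ba)=X(\sigma\ba)$ for every permutation $\sigma$ of the cells, and $wX(\ba)=X(w\ba)$ for $w \in W$, where $(w\ba)_i \defeq a_{w^{-1}(i)}$. Let $X^{(n)}$ be the sum of the $X(\ba)$ over the injective tuples. These submodules increase with $n$, and $X^{(n)}$ has a $W$-invariant complement of dimension at most $\frac{N^2}{n}\dim X$. As $W$ permutes the injective tuples freely, $\dim X_W=\frac{1}{|W|}\dim X$.
\end{remark}

\section{Representations of degree one}\label{sec:degree}

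This section is purely algebraic. Its first result describes the representations of an elementary group whose second cross effects vanish. The construction of matrix units in the proof is of the kind familiar from the isomorphism theorems of~\cite{GM,Zelmanov}. We write $u_{ij}(a)$ for the elementary matrices over a unital ring $A$, and $\EL_8(A)$ for the subgroup of $\GL_8(A)$ that they generate.

\begin{lem}\label{lem:degree.one}
Let $\Lambda$ be a unital ring, let $\theta \colon \EL_8(A) \to \GL(\Lambda)$ be a homomorphism, and put $x_{ij}(a) \defeq \theta(u_{ij}(a))-1$. Suppose that $x_{ij}(a)x_{kl}(b)=0$ for all $a,b \in A$ whenever $i,j,k,l$ are distinct. Then there are a unique ring homomorphism $\alpha$ and a unique ring anti-homomorphism $\beta$ from $\Mat_8(A)$ to $\Lambda$, not necessarily unital, such that $\alpha(1)\beta(1)=\beta(1)\alpha(1)=0$ and
\begin{equation}\label{eq:degree.one}
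\theta(g) \, = \, 1+\alpha(g-1)+\beta\bigl(g^{-1}-1\bigr) \qquad (g \in \EL_8(A)).
\end{equation}
\end{lem}

\begin{proof}
Let $i,j,k,l$ be distinct. Conjugation by $u_{ij}(1)$ fixes $u_{il}(a)$ and takes $u_{jk}(b)$ to $u_{jk}(b)u_{ik}(b)$. Applied to $x_{il}(a)x_{jk}(b)=0$, it gives $x_{il}(a)x_{ik}(b)=0$. Conjugation by $u_{kl}(-1)$ gives $x_{il}(a)x_{jl}(b)=0$ in the same way, and conjugating this equation by $u_{ij}(1)$ gives $x_{il}(a)x_{il}(b)=0$. Altogether,
\begin{equation}\label{eq:vanishing}
x_{ij}(a)x_{kl}(b) \, = \, 0 \qquad \text{whenever } j \neq k \text{ and } i \neq l .
\end{equation}
In particular, each $x_{ij}$ is additive. For distinct $i,j,k$, the relation $u_{ij}(a)u_{jk}(b)=u_{ik}(ab)u_{jk}(b)u_{ij}(a)$ now becomes
\begin{equation}\label{eq:lie}
x_{ik}(ab) \, = \, x_{ij}(a)x_{jk}(b)-x_{jk}(b)x_{ij}(a).
\end{equation}
For distinct $i,j,k,l$, equations~\eqref{eq:vanishing} and~\eqref{eq:lie} imply that
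\[
x_{ij}(a)x_{jk}(bc) \, = \, x_{ij}(a)x_{jl}(b)x_{lk}(c) \, = \, x_{il}(ab)x_{lk}(c).
\]
Hence $x_{ij}(a)x_{jk}(b)$ depends only on $i$, $k$ and $ab$. The same holds for the reversed product, by the reversed calculation. For $i \neq k$ we thus obtain additive maps with
\[
\alpha_{ik}(ab)=x_{ij}(a)x_{jk}(b), \qquad \beta_{ik}(ab)=x_{jk}(b)x_{ij}(a), \qquad x_{ik}=\alpha_{ik}-\beta_{ik}.
\]
Choosing the auxiliary indices different from each other and from all other indices, we see from~\eqref{eq:vanishing} that $\alpha_{ij}(a)\beta_{kl}(b)=\beta_{kl}(b)\alpha_{ij}(a)=0$ always, and that $\alpha_{ij}(a)\alpha_{kl}(b)=\beta_{kl}(b)\beta_{ij}(a)=0$ if $j \neq k$. Therefore, for distinct $i,j,k$,
\[
\alpha_{ik}(ab)=\alpha_{ij}(a)\alpha_{jk}(b), \qquad \beta_{ik}(ab)=\beta_{jk}(b)\beta_{ij}(a).
\]
It follows that $\alpha_{ij}(a)\alpha_{ji}(bc)=\alpha_{ik}(ab)\alpha_{ki}(c)$, so that $\alpha_{ii}(ab) \defeq \alpha_{ij}(a)\alpha_{ji}(b)$ is well defined. Writing each diagonal term as such a product, we find that $\alpha_{ij}(a)\alpha_{kl}(b)=\delta_{jk}\alpha_{il}(ab)$ for all indices. So $\alpha((a_{ij})) \defeq \sum_{i,j}\alpha_{ij}(a_{ij})$ is a ring homomorphism, and $\beta$ is obtained symmetrically.

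Both sides of~\eqref{eq:degree.one} are multiplicative in $g$, and they agree on elementary matrices. Conversely, \eqref{eq:degree.one} forces the above formulae for the off-diagonal entries, which generate $\Mat_8(A)$. This proves uniqueness.
\end{proof}

We now make some choices that remain fixed for the rest of the paper. Let $p \in \{2,3,5\}$ be invertible in both $R$ and $S$. Choose a system of $4 \times 4$ matrix units in $R$ and a tower commuting with it. As $p-1$ divides $4$, copies of the companion matrix of the $p$-th cyclotomic polynomial give an element $t \in R$ such that
\[
1+t+\ldots+t^{p-1}=0, \qquad t^p=1, \qquad t-1 \in G,
\]
and $t$ commutes with the tower. For a dyadic set $D$, put
\[
t_D \, \defeq \, te_D+1-e_D \, \in \, \Gamma(D), \qquad \mu_D \, \defeq \, \tfrac1p\sum\nolimits_{j=0}^{p-1}t_D^{\,j} \, \in \, \Z[\tfrac1p]\,\Gamma(D),
\]
where the last sum is formed in the group ring. The $\mu_D$ are commuting idempotents, and $\mu_D\mu_{D'} \leq \mu_{D \cup D'}$ if $D$ and $D'$ are disjoint.

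\begin{prop}\label{prop:kappa}
There is $\kappa \in \N$ with the following property. Let $A,B$ be disjoint non-empty dyadic sets of equal measure, let $C \defeq A \cup B$ and $g \in \Gamma(C)$. Then there are dyadic sets $A' \subseteq A$ and $B' \subseteq B$ such that $(g-1)\mu_C$ is a sum of $\kappa$ terms of the form
\begin{equation}\label{eq:terms}
\xi(1-\mu_{A'})(1-\mu_{B'})\eta \qquad \bigl(\xi,\eta \in \Z[\tfrac1p]\,\Gamma(C)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Divide $A$ into dyadic sets $C_1,\ldots,C_4$ and $B$ into dyadic sets $C_5,\ldots,C_8$, all of equal measure, and put $A' \defeq C_1$ and $B' \defeq C_5$. The tower provides a decomposition $e_CRe_C=\Mat_8(A_C)$ with diagonal idempotents $e_{C_i}$, in which $te_C$ is a scalar matrix with entry $t_0$, say. Then $u_{12}(y)=[t_{C_1},u_{12}((t_0-1)^{-1}y)]$. In a group ring,
\[
[s,v]-1 \, = \, \bigl((s-1)v-v(s-1)\bigr)s^{-1}v^{-1},
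\]
and $t_{C_1}-1$ is a multiple of $1-\mu_{C_1}$. So $u_{12}(y)-1$ is a sum of two terms $\xi(1-\mu_{C_1})\eta$ in the group ring of $\Gamma(C_1 \cup C_2)$. The analogous statement holds for $u_{56}(y')-1$. Conjugating by permutation matrices, we conclude that $(u_{ij}(y)-1)(u_{kl}(y')-1)$ is a sum of four terms~\eqref{eq:terms} whenever $i,j,k,l$ are distinct.

To obtain a uniform bound, we treat all triples $(A,B,g)$ at once. Let $\Lambda$ be the direct product, over these triples, of the rings $\Z[\frac1p]\,\Gamma(C)$. The families that are sums of a bounded number of terms~\eqref{eq:terms} form an ideal $J$ of $\Lambda$. By Lemma~\ref{lem:elementary}, $\prod\Gamma(C)=\EL_8(\prod A_C)$, and by the first paragraph Lemma~\ref{lem:degree.one} applies to the natural homomorphism from this group to $\GL(\Lambda/J)$. Since $1+t+\ldots+t^{p-1}=0$, formula~\eqref{eq:degree.one} shows that the family $(\mu_C)$ has image $1-\alpha(1)-\beta(1)$ in $\Lambda/J$. Hence, by~\eqref{eq:degree.one} again, the family $((g-1)\mu_C)$ lies in $J$.
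\end{proof}

\section{Occupation numbers}\label{sec:occupation}

The purpose of this section is to decompose a continuous representation $\pi$ of $G$ on a module $M$ according to finite configurations in $[0,1)$. Extend $\pi$ to $\Z[\frac1p]\,G$, and let $\cO(C)$ be the closure of $\pi(\Z[\frac1p]\,\Gamma(C))$ in $\End M$. If $C$ and $D$ are disjoint, then $\cO(C)$ and $\cO(D)$ commute. For a dyadic set $C$, define
\[
P(C) \, \defeq \, \lim_{n \to \infty}\, \pi\Bigl(\prod\nolimits_{a \subseteq C}\mu_a\Bigr) \, \in \, \cO(C), \qquad Q(C) \, \defeq \, 1-P(C),
\]
where $a$ runs through the cells of level $n$. The limit exists because the idempotents decrease. We think of $P(C)$ as the event that $C$ contains no particle. Evidently,
\[
P(C \cup D)=P(C)P(D), \qquad P(C) \leq \pi(\mu_C), \qquad \pi(\sigma)P(C)\pi(\sigma)^{-1}=P(\sigma C)
\]
for all dyadic sets $C,D$ and all permutations $\sigma$ of cells. For a set $I$ of cells of level $n$, put
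\[
P_I \, \defeq \, \prod\nolimits_{a \in I}Q(a)\prod\nolimits_{a \notin I}P(a), \qquad M_I \, \defeq \, P_IM .
\]
Then $M=\bigoplus_I M_I$, and $\dim M_I$ depends only on $n$ and the cardinality $\#I$. This allows us to estimate ranks by counting subsets.

Let $Z^{(n)}_{\leq j}(C)$ be the sum of those $P_I$ for which at most $j$ cells of $I$ lie in $C$. Once $C$ is a union of cells of level $n$, these idempotents decrease with $n$. Denote their limit by $Z_{\leq j}(C) \in \cO(C)$, and put
\[
Z_j(C) \, \defeq \, Z_{\leq j}(C)-Z_{\leq j-1}(C), \qquad Z_{>j}(C) \, \defeq \, 1-Z_{\leq j}(C),
\]
where $Z_{\leq -1}(C) \defeq 0$. We omit $C$ if $C=[0,1)$. Note that $Z_0(C)=P(C)$, and that
\begin{equation}\label{eq:additive}
Z_j(C \cup D) \, = \, \sum\nolimits_{i=0}^j Z_i(C)Z_{j-i}(D) \qquad \text{if } C \cap D=\emptyset .
\end{equation}
All these operators are obtained from the group ring by taking limits. So they are compatible with passing to invariant submodules, quotients, direct sums and duals, and we use the same symbols for them in every representation.

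\begin{lem}\label{lem:tight}
We have $\rk Z_{>j} \to 0$ as $j \to \infty$. Hence $\sum_j Z_j(C)=1$ for every dyadic set $C$.
\end{lem}

\begin{proof}
Let $c$ be a cell of level $m$, and let $n \geq m$. The elements $\pi(t_a)$, for $a \subseteq c$ of level $n$, generate a commutative semisimple algebra over the prime field. Let $\epsilon$ be one of its primitive idempotents, and suppose that $\pi(t_a)\epsilon \neq \epsilon$ for some $a$. Then $\pi(t_D)\epsilon \neq \epsilon$ for at least half of the unions $D \subseteq c$ of cells of level $n$, and for these $(\pi(t_D)-1)\epsilon$ has the same rank as $\epsilon$. Averaging over $D$ and letting $n \to \infty$, we obtain
\[
\rk Q(c) \, \leq \, 2\sup\{\rk(\pi(g)-1) \mid g \in \Gamma(c)\},
\]
which tends to $0$ as $m \to \infty$ by continuity. If $i \geq m$, then the proportion of the $i$-element sets $I$ of level $n$ having no cell in $c$ is at most $(1-\frac1m)^i \leq \frac12$. Thus $\rk Z_{>m} \leq 2\rk Q(c)$.
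\end{proof}

\begin{lem}\label{lem:pairs}
Let $A,B$ be disjoint dyadic sets of equal measure and $C \defeq A \cup B$. For all $g \in \Gamma(C)$ and $T \in \cO(C^c)$,
\[
\rk\bigl((\pi(g)-1)P(C)T\bigr) \, \leq \, \kappa\rk\bigl(Q(A)Q(B)T\bigr).
\]
In particular, $\pi$ is trivial if $Z_0=1$.
\end{lem}

\begin{proof}
Apply $\pi$ to Proposition~\ref{prop:kappa}. We have $P(C)=\pi(\mu_C)P(C)$, $\pi(1-\mu_{A'}) \leq Q(A)$ and $\pi(1-\mu_{B'}) \leq Q(B)$, and $T$ commutes with $\cO(C)$.
\end{proof}

\begin{lem}\label{lem:vacuum}
Let $a,b$ be distinct cells of equal level. Let $g$ be the transposition of $a$ and $b$, or let $g=u_{ab}(y)$ with $y$ commuting with the whole tower. Then $\pi(g)P(a \cup b)=P(a \cup b)$. In particular, a permutation of cells that fixes each member of $I$ acts trivially on $M_I$.
\end{lem}

\begin{proof}
Put $C \defeq a \cup b$, and let $a_i$ and $b_i$ be the corresponding subcells of $a$ and $b$ of a large level $n$. Then $g=\prod_i g_i$ with $g_i \in \Gamma(a_i \cup b_i)$. By telescoping and Lemma~\ref{lem:pairs},
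\[
\rk\bigl((\pi(g)-1)P(C)\bigr) \, \leq \, \kappa\sum\nolimits_i\rk\bigl(Q(a_i)Q(b_i)P(C \setminus (a_i \cup b_i))\bigr).
\]
The idempotents on the right are pairwise orthogonal, and each is a sum of $P_I$ with $a_i,b_i \in I$. Among the sets $I$ of a given cardinality at most $j$, the proportion containing one of the pairs $\{a_i,b_i\}$ is at most $j^2/n$. So the sum is at most $\rk Z_{>j}+\frac{j^2}{n}\dim M$. Let $n \to \infty$, and then $j \to \infty$.
\end{proof}

The property isolated below says that Lemma~\ref{lem:vacuum} and its dual hold for all group elements.

\begin{definition}
A continuous representation $\pi$ of $G$ is called \emph{split} if
\[
\pi(g)P(C) \, = \, P(C) \, = \, P(C)\pi(g)
\]
for every dyadic set $C$ and every $g \in \Gamma(C)$.
\end{definition}

\section{Split representations}\label{sec:split}

In this section we prove that the split representations are exactly the tensor representations (Theorem~\ref{thm:split}). Let $\pi$ be a split representation on $M$.

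We first free the operators $P(C)$ from the tower. A dyadic idempotent has the form $e=ge_Cg^{-1}$, and we put $P(e) \defeq \pi(g)P(C)\pi(g)^{-1}$ and $Q(e) \defeq 1-P(e)$. Any two candidates $P,P'$ for $P(e)$ absorb $\pi(\Gamma(e))$ on both sides, and are limits of images of elements of $\Z[\frac1p]\,\Gamma(e)$ with coefficient sum $1$. Hence $P=PP'=P'$, and $P(e)$ is well defined. By Remark~\ref{rem:facts}, $P(e+f)=P(e)P(f)$ for orthogonal dyadic idempotents $e,f$.

\begin{lem}\label{lem:conservation}
For all $j \in \N$ and all dyadic sets $C$, the idempotent $Z_j(C)$ commutes with $\pi(\Gamma(C))$.
\end{lem}

\begin{proof}
Let $f_0,\ldots,f_j$ be orthogonal dyadic idempotents. We claim that
\begin{equation}\label{eq:claim}
Q(f_0)\cdots Q(f_j)Z_{\leq j} \, = \, 0 .
\end{equation}
Let $I$ be a set of at most $j$ cells of level $n$, and put $e \defeq \sum_{a \in I}e_a$. Lemma~\ref{lem:units}, applied to $f_ie$ and $ef_i$, gives a dyadic idempotent $h_i \leq f_i$ of rank at most $(2j+1)/n$ such that $f_i-h_i$ is orthogonal to $e$. The same lemma gives a dyadic idempotent $h$ above $e$ and all $h_i$, of rank at most $c/n$, where $c$ depends only on $j$. We have $P(f_i)=P(h_i)P(f_i-h_i)$, all these factors commute, and $P(f_i-h_i)P(1-e)=P(1-e)$. As $P_I \leq P(1-e) \leq P(1-h)$, it follows that
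\[
Q(f_0)\cdots Q(f_j)P_I \, = \, Q(h_0)\cdots Q(h_j)P(1-h)P_I .
\]
After a conjugation, $h=e_D$ and $h_i=e_{D_i}$ for disjoint dyadic subsets $D_i$ of a dyadic set~$D$. Then $Q(h_0)\cdots Q(h_j)P(1-h)$ is a sum of $P_{I'}$, where $I'$ has more than $j$ cells, all contained in $D$. So its rank is at most $(c/n)^{j+1}\dim M$. There are at most $(n+1)^j$ sets~$I$, and $Z_{\leq j} \leq \sum_I P_I$. Letting $n \to \infty$, we obtain~\eqref{eq:claim}.

For $g \in G$ and distinct cells $a_0,\ldots,a_j$ of equal level, \eqref{eq:claim} with $f_i=g^{-1}e_{a_i}g$ yields $Q(a_0)\cdots Q(a_j)\pi(g)Z_{\leq j}=0$. Hence $Z_{>j}\pi(g)Z_{\leq j}=0$. The dual representation is split as well, so also $Z_{\leq j}\pi(g)Z_{>j}=0$. Thus every $Z_j$ commutes with $\pi(G)$. Finally, $Z_j(C)=\sum_i Z_{j+i}Z_i(C^c)$ by~\eqref{eq:additive}, and each summand commutes with $\pi(\Gamma(C))$.
\end{proof}

\begin{lem}\label{lem:one.particle}
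For every non-empty dyadic set $C$, there are a unique ring homomorphism $\alpha_C$ and a unique ring anti-homomorphism $\beta_C$ from $e_CRe_C$ to $\cO(C)$ such that $Z^+(C) \defeq \alpha_C(e_C)$ and $Z^-(C) \defeq \beta_C(e_C)$ are orthogonal with sum $Z_1(C)$ and
\[
\pi(g)Z_1(C) \, = \, \alpha_C(ge_C)+\beta_C\bigl(g^{-1}e_C\bigr) \qquad (g \in \Gamma(C)).
\]
They are equivariant under permutations of cells. If $D \subseteq C$ and $x \in e_DRe_D$, then $\alpha_C(x)=\alpha_D(x)P(C \setminus D)$ and $\beta_C(x)=\beta_D(x)P(C \setminus D)$.
\end{lem}

\begin{proof}
Let $A,B \subseteq C$ be disjoint, $g \in \Gamma(A)$ and $h \in \Gamma(B)$. Since $\pi$ is split, the product $(\pi(g)-1)(\pi(h)-1)$ is unchanged by right multiplication with $Q(A)Q(B)$, so it annihilates $Z_1(C)$. By Lemmata~\ref{lem:elementary} and~\ref{lem:conservation}, we may therefore apply Lemma~\ref{lem:degree.one} to the homomorphism $g \mapsto \pi(g)Z_1(C)$ from $\Gamma(C)$ to the units of $\cO(C)Z_1(C)$. The image of $Z_1(C)-Z^+(C)-Z^-(C)$ consists of vectors fixed by $\Gamma(C)$. Such vectors lie in $P(C)M$, so this idempotent is zero. The remaining assertions follow from uniqueness, because $Z_1(C)=Z_1(D)P(C \setminus D)+P(D)Z_1(C \setminus D)$ and $\Gamma(D)$ acts trivially on the second summand.
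\end{proof}

We say that $\pi$ has \emph{degree $N$} if $Z_N=1$. In that case $P_I=0$ for $\#I>N$, and counting pairs of cells gives
\begin{equation}\label{eq:two}
\rk Z_{>1}(C) \, \leq \, N^2|C|^2\dim M .
\end{equation}
The next lemma constructs a derivative of $\pi$ along unipotent subgroups.

\begin{lem}\label{lem:derivative}
Suppose that $\pi$ has degree $N$, and let $A,B$ be the two cells of level~$2$, in either order. For $x \in e_ARe_B$, the limit
\[
d(x) \, \defeq \, \lim_{n \to \infty}\sum\nolimits_{b \subseteq B}\bigl(\pi(1+xe_b)-1\bigr)
\]
exists, where $b$ runs through the cells of level $n$. The map $d$ is additive, it satisfies $d(\gamma x)=\pi(\gamma)d(x)\pi(\gamma)^{-1}$ for $\gamma \in \Gamma(A)$, and
\begin{equation}\label{eq:exp}
\pi(1+x) \, = \, \lim_{n \to \infty}\prod\nolimits_{b \subseteq B}\bigl(1+d(xe_b)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\Delta(x) \defeq \pi(1+x)-1$, so that $\Delta(x+y)=\Delta(x)+\Delta(y)+\Delta(x)\Delta(y)$. Let $b \subseteq B$ be a cell of level $n$ and let $x,y \in e_ARe_b$. By Lemma~\ref{lem:units}, $x$ and $y$ lie in $hRh$ for a dyadic idempotent $h$ of rank at most $4/n$. Conjugate $h$ to some $e_C$, keeping the names $x$ and $y$. Then $\Delta(x)\Delta(y)$ vanishes on $P(C)M$. On $Z_1(C)M$ it equals
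\[
(\alpha_C(x)-\beta_C(x))(\alpha_C(y)-\beta_C(y)) \, = \, \alpha_C(xy)+\beta_C(yx) \, = \, 0 .
\]
By~\eqref{eq:two}, therefore, $\rk(\Delta(x)\Delta(y)) \leq c/n^2$, where $c \defeq 16N^2\dim M$.

Consequently, the sums defining $d(x)$ at the levels $n$ and $2n$ differ by rank at most $c/n$, and the sum at level $n$ is additive in $x$ up to rank $c/n$. So $d$ exists and is additive. Equivariance holds because $\gamma(1+xe_b)\gamma^{-1}=1+\gamma xe_b$. For $b$ of level $n$, the same estimate yields
\[
\rk\bigl(d(xe_b)-\Delta(xe_b)\bigr) \, \leq \, \sum\nolimits_{i \geq 0}2^i\frac{c}{(2^in)^2} \, = \, \frac{2c}{n^2}.
\]
Since $1+x=\prod_b(1+xe_b)$, formula~\eqref{eq:exp} follows by telescoping.
\end{proof}

We deduce that a split representation is determined by its action on single particles. A general element of $G$ is a product of about $n^2$ elements supported on two cells of level~$n$, so the estimate~\eqref{eq:two} alone does not suffice for this. The additivity of $d$ is what allows us to discard all errors simultaneously.

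\begin{lem}\label{lem:comparison}
Let $\pi$ and $\pi'$ be split representations of degree $N$ on $M$ and $M'$, let $\Theta \colon M' \to M$ be a module map, and let $\delta>0$. Suppose that
\[
Z_{\leq 1}(C)\Theta \, = \, \Theta Z_{\leq 1}(C), \qquad \bigl(\pi(g)\Theta-\Theta\pi'(g)\bigr)Z_{\leq 1}(C) \, = \, 0
\]
for all dyadic sets $C$ with $|C| \leq \delta$ and all $g \in \Gamma(C)$. Then $\pi(g)\Theta=\Theta\pi'(g)$ for all $g \in G$.
\end{lem}

\begin{proof}
Let $A,B$ be as in Lemma~\ref{lem:derivative}, let $d$ and $d'$ be the two derivatives, and put $D(x) \defeq d(x)\Theta-\Theta d'(x)$. By~\eqref{eq:exp} and Lemma~\ref{lem:elementary}, it suffices to show that $D=0$.

Let $a \subseteq A$ and $b \subseteq B$ be cells of a level $n \geq 2/\delta$. For corresponding subcells $a_i,b_i$ of level $m$, the hypothesis and~\eqref{eq:two} show that $\pi(1+e_{a_ib_i})\Theta-\Theta\pi'(1+e_{a_ib_i})$ has rank $O(m^{-2})$. Summing over $i$ and letting $m \to \infty$, we find that $D(e_{ab})=0$.

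Now let $\gamma \in \Gamma(a)$ and write $Z \defeq Z_{\leq 1}(a)$. By the hypothesis and Lemma~\ref{lem:conservation},
\[
\pi(\gamma)^{-1}\Theta Z \, = \, \Theta\pi'(\gamma)^{-1}Z, \qquad Z\pi(\gamma)\Theta \, = \, Z\Theta\pi'(\gamma).
\]
Using the equivariance of $d$ and $d'$, we conclude that
\[
ZD(\gamma e_{ab})Z \, = \, Z\pi(\gamma)D(e_{ab})\pi'(\gamma)^{-1}Z \, = \, 0 .
\]
By Lemma~\ref{lem:elementary}, the elements $\gamma e_{ab}$ generate $e_aRe_b$ additively. Let $Y_n \defeq \prod_a Z_{\leq 1}(a)$, the product being taken over all cells of level $n$. Since $D$ is additive, we obtain $Y_nD(x)Y_n=0$ for every $x \in e_ARe_B$. By~\eqref{eq:two}, the rank of $1-Y_n$ is $O(1/n)$ on both modules. Hence $D(x)=0$.
\end{proof}

\begin{lem}\label{lem:tensor.split}
Let $X$ be a $(k,l)$-module. Then $\tau$ is split of degree $N=k+l$. If $C$ is a union of cells of level $n$, then $Z_j(C)$ is the projection onto the sum of those $X(\ba)$ of level $n$ for which exactly $j$ entries of $\ba$ lie in $C$. Moreover,
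\[
\alpha_C(x)=\sum_{i \leq k}\phi_i(x)\prod_{j \neq i}\phi_j(1-e_C), \qquad \beta_C(x)=\sum_{i>k}\phi_i(x)\prod_{j \neq i}\phi_j(1-e_C).
\]
In particular, every tensor representation is split.
\end{lem}

\begin{proof}
Let $\ba$ be an injective tuple and $a$ a cell of the same level. On $X(\ba)$, the element $t_a$ acts as $\phi_i(t^{\pm 1})$ if $a=a_i$, and trivially if $a$ is not an entry of $\ba$. So $\mu_a$ acts as $0$ in the first case and as $1$ in the second. As the codimension of $X^{(n)}$ tends to $0$, it follows that $P(C)=\prod_i\phi_i(1-e_C)$. This idempotent absorbs $\tau(\Gamma(C))$ on both sides. The description of $Z_j(C)$ follows by the same approximation, and that of $\alpha_C$ and $\beta_C$ by uniqueness. Finally, continuity and splitness pass to quotients and to completed direct sums.
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{thm:split}
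A continuous representation of $G$ is split if and only if it is a tensor representation. In this case the modules $X^{k,l}$ are unique up to isomorphism. Moreover, a $(k,l)$-module $X$ is irreducible if and only if the representation $X_W$ is.
\end{thm}

\begin{proof}
One implication is Lemma~\ref{lem:tensor.split}. Let $\pi$ be split. By Lemmata~\ref{lem:tight} and~\ref{lem:conservation}, $M$ is the completed direct sum of the invariant submodules $Z_NM$, and $G$ acts trivially on $Z_0M$. So we may assume that $\pi$ has degree $N \geq 1$. Fix $k,l$ with $k+l=N$. For an injective $N$-tuple $\ba$ of cells of equal level, put
\[
M(\ba) \, \defeq \, \prod\nolimits_{i \leq k}Z^+(a_i)\prod\nolimits_{i>k}Z^-(a_i)\,M .
\]
This submodule depends only on the $W$-orbit of $\ba$, and $\pi(\sigma)M(\ba)=M(\sigma\ba)$ for permutations $\sigma$ of cells. Since $Z_N=1$, it lies in $M_I$ for $I=\{a_1,\ldots,a_N\}$. If $\bb$ is a tuple of higher level with $b_i \subseteq a_i$ for all $i$, then Lemma~\ref{lem:one.particle} gives
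\begin{equation}\label{eq:refine}
M(\bb) \, = \, \prod\nolimits_{i \leq k}\alpha_{a_i}(e_{b_i})\prod\nolimits_{i>k}\beta_{a_i}(e_{b_i})\,M(\ba).
\end{equation}
Let $M^{(n)}_{k,l}$ be the direct sum of the $M(\ba)$ over the $W$-orbits of injective tuples of level $n$. Then
\begin{equation}\label{eq:exhaust}
\bigoplus\nolimits_{k+l=N}M^{(n)}_{k,l} \, = \, \bigoplus\nolimits_{\#I=N}M_I ,
\end{equation}
and the dimension of this module tends to $\dim M$.

\emph{Step 1: the module $X$.} Fix a level $n_0 \geq N$ and an injective tuple $\bc$ of that level, and put $Y \defeq M(\bc)$. For $y \in R_{n_0}$, let $\lambda_i(y)$ be the restriction to $Y$ of $\alpha_{c_i}(ye_{c_i})$ if $i \leq k$, and of $\beta_{c_i}(ye_{c_i})$ if $i>k$. These are commuting unital homomorphisms and anti-homomorphisms. For $w \in W$, let $\sigma_w$ be the permutation that sends each $c_i$ to $c_{w(i)}$ and fixes the other cells. Then $\pi(\sigma_w)$ preserves $Y$ and conjugates $\lambda_i(y)$ to $\lambda_{w(i)}(y)$.

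Let $X$ be a direct sum of copies of $Y$, indexed by all $N$-tuples $\ba$ of level $n_0$, and write $[\ba,v]$ for $v \in Y$ placed in the summand $\ba$. If $i \leq k$, let $\phi_i(ye_{ab})$ annihilate $[\ba,v]$ unless $a_i=b$, in which case it replaces $a_i$ by $a$ and $v$ by $\lambda_i(y)v$. If $i>k$, use the same rule with $a$ and $b$ interchanged. Finally, put $w[\ba,v] \defeq [w\ba,\pi(\sigma_w)v]$. This makes $X$ a $(k,l)$-module, and $\tau(\sigma)[\ba,v]=[\sigma\ba,v]$ for permutations $\sigma$ of level $n_0$.

\emph{Step 2: the map $\Theta$.} The isomorphism $\Theta_0 \colon X(\bc) \to Y$, $[\bc,v] \mapsto v$, commutes with the action of each $\Gamma(c_i)$ by Lemma~\ref{lem:one.particle}. By~\eqref{eq:refine}, it maps $X(\bb)$ onto $M(\bb)$ whenever $b_i \subseteq c_i$ for all $i$. Given an injective tuple $\ba$ of level $n \geq n_0$, choose a permutation $\sigma$ of level $n$ with $\sigma a_i \subseteq c_i$ for all $i$, and consider the isomorphism
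\[
\Theta_{\ba} \, \defeq \, \pi(\sigma)^{-1}\Theta_0\tau(\sigma) \colon \, X(\ba) \, \longrightarrow \, M(\ba).
\]
Any other choice has the form $\rho\sigma\theta$, where $\rho \in \Gamma(c_1)\cdots\Gamma(c_N)$ and the permutation $\theta$ fixes every $a_i$. Since $\Theta_0$ commutes with $\rho$, and $\theta$ acts trivially on $X(\ba)$ and on $M(\ba)$, the map $\Theta_{\ba}$ does not depend on $\sigma$. Hence the maps $\Theta_{\ba}$ are compatible with refinement of $\ba$ and with permutations of cells. Extended by zero on the non-injective tuples, their sums at level $n$ converge to a map $\Theta \colon X \to M$. It restricts to $\Theta_{\ba}$ on $X(\ba)$, and it commutes with all permutations of cells and all $Z_j(C)$.

For $w \in W$ we have $\sigma_w(w\bc)=\bc$, so that
\[
\Theta(w[\bc,v]) \, = \, \pi(\sigma_w)^{-1}\Theta_0[\bc,\pi(\sigma_w)v] \, = \, v .
\]
Thus $\Theta w=\Theta$ on $X(\bc)$. As $w$ commutes with $\tau(G)$, this identity extends to every $X^{(n)}$, and hence to $X$.

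\emph{Step 3: equivariance.} Let $|C| \leq 1/n_0$ and $g \in \Gamma(C)$. Let $\ba$ be an injective tuple of large level with at most one entry in $C$. If there is no such entry, then $g$ acts trivially on $X(\ba)$ and on $M(\ba)$. If $a_i \subseteq C$, choose a permutation $\sigma$ with $\sigma C \subseteq c_i$ and $\sigma a_j \subseteq c_j$ for $j \neq i$. Then $\sigma g\sigma^{-1} \in \Gamma(c_i)$ and $\tau(\sigma)X(\ba) \subseteq X(\bc)$. In both cases $\pi(g)\Theta=\Theta\tau(g)$ on $X(\ba)$. These summands fill up $Z_{\leq 1}(C)X$ except for arbitrarily small dimension. So Lemma~\ref{lem:comparison} applies, and $\Theta$ is $G$-equivariant.

The induced map $X_W \to M$ takes $(X^{(n)})_W$ isomorphically onto $M^{(n)}_{k,l}$. We now sum over $k+l=N$. By~\eqref{eq:exhaust} and Remark~\ref{rem:tuples}, the resulting equivariant map $\bigoplus X^{k,l}_W \to M$ restricts to isomorphisms between submodules of arbitrarily small codimension. It is therefore an isomorphism.

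\emph{Step 4: uniqueness and irreducibility.} Suppose that $M=\bigoplus_{k+l=N}X^{k,l}_W$ for some given modules $X^{k,l}$. Fix $(k,l)$ and write $X \defeq X^{k,l}$. By Lemma~\ref{lem:tensor.split}, the quotient map identifies $X(\bc)$ with $Y=M(\bc)$. Under this identification, $\lambda_i(y)$ is $\phi_i(y)$ and $\pi(\sigma_w)$ is $\tau(\sigma_w)w$. Hence
\[
[\ba,v] \, \longmapsto \, \prod\nolimits_{i \leq k}\phi_i(e_{a_ic_i})\prod\nolimits_{i>k}\phi_i(e_{c_ia_i})\,v
\]
is an isomorphism from the $(k,l)$-module of Step~1 onto $X$. This proves uniqueness.

An invariant submodule $U$ of $X_W$ is split, and Step~1 applied to $U$ yields an invariant submodule of $X$ of dimension $|W|\dim U$. Conversely, by Remark~\ref{rem:tuples}, an invariant submodule $X'$ of $X$ has an image of dimension $\frac{1}{|W|}\dim X'$ in $X_W$. This proves the last assertion.
\end{proof}

\section{Invariant submodules}\label{sec:invariant}

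It remains to find out when a continuous representation $\pi$ on $M$ is split. We shall see that every failure of splitness is witnessed by an invariant submodule. For $x \in R$ and a level $n \geq 2$, put
\[
K_n(x) \, \defeq \, \bigcap \ker\bigl((\pi(u_{ab}(y))-1)P(a \cup b)\bigr),
\]
where $a \neq b$ run through the cells of level $n$, and $y$ through the entries of $x$ at level $n$. Each $u_{ab}(y)$ is a product of four elementary matrices of level $2n$ formed from entries of~$x$. Hence $K_{2n}(x) \subseteq K_n(x)$, and we obtain a submodule
\[
K(x) \, = \, K(x;M) \, \defeq \, \bigcap\nolimits_n K_n(x).
\]
We call $x$ \emph{quiet} on $M$ if $K(x;M)=M$ and $K(x;M^*)=M^*$. This property passes to invariant submodules and to quotients.

\begin{lem}\label{lem:quiet}
The quiet elements form a closed additive subgroup of $R$, which contains $ye_{ab}$ whenever $y$ commutes with the tower. If all elements of $R$ are quiet, then $\pi$ is split.
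\end{lem}

\begin{proof}
The entries of $x$ depend additively and continuously on $x$, and $u_{ab}$ is a continuous homomorphism. So the quiet elements form a closed subgroup. At high levels, all entries of $ye_{ab}$ are equal to $y$ or $0$, so Lemma~\ref{lem:vacuum} applies, to $M$ and to $M^*$. The last assertion holds because, by Lemma~\ref{lem:elementary}, $\Gamma(C)$ is generated by the elementary matrices $u_{ab}(y)$ with $a,b \subseteq C$ of any sufficiently high level.
\end{proof}

\begin{prop}\label{prop:invariant}
Let $x \in R$.
\begin{enumerate}
\item\label{prop:invariant.1} The submodule $K(x)$ is $G$-invariant.
\item\label{prop:invariant.2} If $x \in e_ARe_B$ for cells $A,B$ of level $m$, then, for every $j \in \N$,
\[
\dim Z_{\leq j}\bigl(M/K(x)\bigr) \, \leq \, \frac{\kappa(j+2)^2}{m^2}\,\dim Z_{\leq j+2}M .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ be a cell of level $n$. Each operator in the definition of $K_n(x)$ commutes with $P(c)$ if $c \notin \{a,b\}$, and absorbs $P(c)$ on the right otherwise. Hence $K_n(x)=\bigoplus_I(K_n(x) \cap M_I)$. A vector $v \in M_I$ lies in $K_n(x)$ if and only if it is fixed by $u_{ab}(y)$ for all entries $y$ of $x$ and all distinct $a,b \notin I$. By Lemma~\ref{lem:vacuum}, the permutations of the cells outside $I$ fix $v$. It is therefore enough to check this condition for \emph{one} pair $a,b \notin I$, which we are free to choose.

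\ref{prop:invariant.1} By Lemma~\ref{lem:elementary} with $m=4$, it suffices to consider $g \in \Gamma(D)$, where $D$ is a union of two cells of level $4$. Let $j \in \N$, $n \geq 2j+4$ and $v \in K_n(x)$. For a set $I$ of at most $j$ cells of level $n$, choose distinct cells $a,b \notin I$ outside $D$. Write $P_I=P'P(a \cup b)$ with $P' \in \cO((a \cup b)^c)$. For every entry $y$ of $x$,
\[
(\pi(u_{ab}(y))-1)P_I\pi(g)v \, = \, P'\pi(g)(\pi(u_{ab}(y))-1)P(a \cup b)v \, = \, 0 .
\]
So $P_I\pi(g)v \in K_n(x)$. This shows that
\[
\pi(g)K_n(x) \cap Z^{(n)}_{\leq j}M \, \subseteq \, K_n(x).
\]
Hence $\pi(g)K_n(x) \cap K_n(x)$ has codimension at most $\rk Z_{>j}$ in $\pi(g)K_n(x)$. Letting $n \to \infty$ and then $j \to \infty$, we obtain $\pi(g)K(x) \subseteq K(x)$ from Lemma~\ref{lem:tight}.

\ref{prop:invariant.2} At a level $n \geq m$, the element $x$ has at most $n^2/m^2$ non-zero entries. Let $\#I=i \leq j$, and choose distinct cells $a,b \notin I$. By Lemma~\ref{lem:pairs} with $T=P'$ as above, the rank of $\pi(u_{ab}(y))-1$ on $M_I$ is at most $\kappa\dim M_{I \cup \{a,b\}}$. Put $\delta_i^{(n)} \defeq \sum_{\#I=i}\dim M_I$. Then the codimension of $K_n(x) \cap Z^{(n)}_{\leq j}M$ in $Z^{(n)}_{\leq j}M$ is at most
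\[
\sum_{i=0}^j \kappa\,\frac{n^2}{m^2}\binom{n}{i}\binom{n}{i+2}^{-1}\delta^{(n)}_{i+2} \, = \, \frac{\kappa}{m^2}\sum_{i=0}^j\frac{n^2(i+1)(i+2)}{(n-i)(n-i-1)}\,\delta^{(n)}_{i+2}.
\]
Letting $n \to \infty$ gives the assertion.
\end{proof}

The three main theorems now follow.

\begin{thm}\label{thm:irreducible}
Every irreducible continuous representation of $G$ is isomorphic to $X_W$ for an irreducible $(k,l)$-module $X$. The pair $(k,l)$ and the isomorphism class of $X$ are unique, and every irreducible $(k,l)$-module occurs.
\end{thm}

\begin{proof}
Let $M$ be irreducible. By Lemma~\ref{lem:tight}, there is $j$ with $\dim Z_{\leq j}M>\frac12\dim M$. Choose a level $m$ with $\kappa(j+2)^2<\frac12m^2$. If $A,B$ are cells of level $m$ and $x \in e_ARe_B$, then $K(x) \neq 0$ by Proposition~\ref{prop:invariant}\ref{prop:invariant.2}, and hence $K(x)=M$ by Proposition~\ref{prop:invariant}\ref{prop:invariant.1}. The same argument applies to the irreducible representation $M^*$. Such elements $x$ generate $R$ additively, so $M$ is split by Lemma~\ref{lem:quiet}. Now apply Theorem~\ref{thm:split}.
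\end{proof}

\begin{thm}\label{thm:mcduff}
If $R$ is McDuff, then every continuous representation of $G$ is a tensor representation, and the modules $X^{k,l}$ are unique up to isomorphism.
\end{thm}

\begin{proof}
Take a tower which, together with its centralizer, generates a dense subring. It is the tensor product of its matrix units of level $4$ and a second tower commuting with them. Use these two for the choices made in Section~\ref{sec:degree}. Every element of the dense subring is then a finite sum of elements $ye_{ab}$, where $e_{ab}$ belongs to the second tower and $y$ commutes with that tower. So the claim follows from Lemma~\ref{lem:quiet} and Theorem~\ref{thm:split}.
\end{proof}

For general $R$, we use the estimate of Proposition~\ref{prop:invariant} twice.

\begin{lem}\label{lem:chain}
Let $\Phi \subseteq R$ be finite and $\epsilon>0$. There is a finite chain of invariant submodules from $0$ to $M$ such that all elements of $\Phi$ are quiet on all factors of the chain, except for factors of total dimension less than $\epsilon$.
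\end{lem}

\begin{proof}
Choose $j$ with $\rk Z_{>j}<\epsilon/2$. Let $m$ be a level to be specified, and put $\theta \defeq \kappa(j+4)^2/m^2$. Consider one of the elements $z=e_Axe_B$, where $x \in \Phi$ and $A,B$ are cells of level $m$. For any continuous representation $M'$, define invariant submodules $U_1 \subseteq U_2$ by $U_1 \defeq K(z;M')$ and $U_2/U_1 \defeq K(z;M'/U_1)$. Then $K(z;V)=V$ for $V=U_1$ and for $V=U_2/U_1$, while
\[
\dim Z_{\leq j}(M'/U_2) \, \leq \, \theta\dim Z_{\leq j+2}(M'/U_1) \, \leq \, \theta^2\dim M' .
\]
We declare the factor $M'/U_2$ exceptional. Applying the construction to the dual gives a chain in $M'$ with the dual properties.

Start with $M$. For each of the $m^2\#\Phi$ elements $z$ in turn, refine all factors that are not yet exceptional, first by the construction and then by its dual. At the end, every $z$, and hence every $x \in \Phi$, is quiet on all non-exceptional factors. The ranks of $Z_{\leq j}$ on the exceptional factors add up to at most $2m^2\#\Phi\,\theta^2\dim M$. This is $O(m^{-2})$, so it is less than $\epsilon/2$ for large $m$. The ranks of $Z_{>j}$ on all factors add up to less than $\epsilon/2$.
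\end{proof}

\begin{thm}\label{thm:degeneration}
Let $\pi$ be a continuous representation of $G$ on $M$. There are finite chains of invariant submodules, with associated graded representations $\pi_\nu$, and an ultrafilter $\cU$ on the set of indices $\nu$ such that the ultraproduct $\pi_{\cU}$ of the $\pi_\nu$ is a tensor representation over $S^{\cU}$. If $\pi$ is non-trivial, then so is $\pi_{\cU}$.
\end{thm}

\begin{proof}
Let $\nu=(\Phi,\epsilon)$ run through the directed set of pairs as in Lemma~\ref{lem:chain}, and let $\cU$ be a cofinal ultrafilter on it. The graded module of each chain is isomorphic to $M$, so $\pi_{\cU}$ is a representation on the ultrapower of $M$. It is continuous because $\rk(\pi_\nu(g)-1) \leq \rk(\pi(g)-1)$.

An idempotent of the group ring has the same rank under $\pi$ and under every $\pi_\nu$. So the limit defining $P(C)$ is uniform in $\nu$. Therefore the operator $P(C)$ of $\pi_{\cU}$ is represented by the operators $P(C)$ of the $\pi_\nu$, and it has the same rank as that of $\pi$. If $y$ is an entry of $x \in \Phi$, then both
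\[
(\pi_\nu(u_{ab}(y))-1)P(a \cup b) \qquad \text{and} \qquad P(a \cup b)(\pi_\nu(u_{ab}(y))-1)
\]
have rank less than $\epsilon$. Hence every $x \in R$ is quiet for $\pi_{\cU}$, and $\pi_{\cU}$ is a tensor representation by Lemma~\ref{lem:quiet} and Theorem~\ref{thm:split}. If $\pi$ is non-trivial, then $Z_0 \neq 1$ for $\pi$ by Lemma~\ref{lem:pairs}. So $Z_0 \neq 1$ for $\pi_{\cU}$, which is thus non-trivial.
\end{proof}

\begin{remark}\label{rem:derivations}
Theorem~\ref{thm:mcduff} fails for a rank ultraproduct $R$ of the rings $\Mat_n(\C)$ along a free ultrafilter. To see this, choose algebraically independent complex numbers $x_1,\ldots,x_{n^2}$ and derivations $\partial_1,\ldots,\partial_{n^2}$ of $\C$ with $\partial_ix_j=\delta_{ij}$. Let $g \in \GL_n(\C)$ act on $\Mat_n(\C) \oplus \C^{n^2}$ by
\[
(\xi,\lambda) \, \longmapsto \, \Bigl(g\xi g^{-1}+\sum\nolimits_i\lambda_i\,\partial_i(g)g^{-1},\ \lambda\Bigr).
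\]
If $g-1=uv$ with $u$ of size $n \times r$ and $v$ of size $r \times n$, then this map differs from the identity by a map with image in $u\Mat_{r \times n}(\C)+\Mat_{n \times r}(\C)vg^{-1}$. That space has dimension at most $2rn$. So in the ultraproduct we obtain a continuous representation of $\GL(R)$, and it has a trivial quotient of dimension $\frac12$. If it were split, then the image of $Z_0$ would be a non-zero module of fixed vectors. But a vector fixed by the cyclic permutation matrix has $\xi$ in a space of dimension $n$. If it is also fixed by the matrix with entries $x_1,\ldots,x_{n^2}$, then $\lambda$ is determined by $\xi$. As $n/(2n^2) \to 0$, the representation has no non-zero fixed vector.
\end{remark}

\section{Proofs of corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
An embedding $\iota$ of $R$ into a corner of $S$ yields the injective continuous homomorphism $g \mapsto \iota(g)+1-\iota(1)$. For an embedding of $R^{\op}$, use $g^{-1}$ in place of $g$. The same applies to ultrapowers.

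Conversely, suppose that the module $S$ carries a non-trivial tensor representation. Then some $X=X^{k,l}$ with $N=k+l \geq 1$ is non-zero. If $N=1$, then $\dim X \leq 1$, and we put $X' \defeq X$. If $N \geq 2$, then $X' \defeq \phi_2(e_a)\cdots\phi_N(e_a)X$ is non-zero and of dimension at most $1$ for a sufficiently small cell $a$. In either case $X' \cong fS$ for an idempotent $f \neq 0$, and $\phi_1$ induces a unital homomorphism or anti-homomorphism $R \to fSf$. This map is injective because $R$ is simple. Now (B) follows from Theorem~\ref{thm:mcduff}. Assertion (A) follows from Theorem~\ref{thm:degeneration}, since an ultrapower of an ultrapower of $S$ is an ultrapower of $S$. The non-zero corners of these ultrapowers have the same characteristic as $S$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Let $R=\Mat_\infty(F)$. By Theorem~\ref{thm:mcduff}, the numbers $d_{k,l} \defeq \dim X^{k,l}_W$ are well defined and add up to $1$. The projection onto the summand of type $(k,l)$ is the limit of the projections onto $M^{(n)}_{k,l}$, so it lies in $\cO([0,1))$. Applying this to $\pi \oplus \pi'$, we find a single sequence in the group ring whose images under $\pi$ and $\pi'$ converge to the respective projections. If $\pi$ and $\pi'$ are approximately conjugate, then they assign the same rank to each element of the group ring. So they have the same numbers $d_{k,l}$.

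Conversely, suppose that $\pi$ and $\pi'$ have the same numbers $d_{k,l}$. The union of the groups $\GL_n(F)$ is dense in $G$, both homomorphisms are continuous, and all but finitely many types have small total dimension. It therefore suffices to treat one group $\GL_n(F)$ and one type. Let $X$ be a $(k,l)$-module. With respect to the tower defining $R$, put $Y_n \defeq X(a,\ldots,a)$, where $a$ is the first cell of level $n$. The matrix units give decompositions
\[
X \, \cong \, (F^n)^{\otimes N} \otimes_F Y_n, \qquad Y_n \, \cong \, (F^m)^{\otimes N} \otimes_F Y_{nm},
\]
on which $W$ acts diagonally. The group $\GL_n(F)$ acts on $(F^n)^{\otimes N}$ by the natural representation on the first $k$ factors and by its dual on the others. The basis tensors of $(F^m)^{\otimes N}$ with distinct entries are permuted freely by $W$, in $r$ orbits, say. Hence $X_W$ has a $\GL_n(F)$-invariant direct summand isomorphic to $(F^n)^{\otimes N} \otimes_F Y_{nm}^{\,r}$, whose codimension is at most $\frac{N^2}{m}\dim X$. By Remark~\ref{rem:modules}, the isomorphism class of this summand depends only on $\dim X=|W|d_{k,l}$. Extend an isomorphism between the summands for $\pi$ and $\pi'$ to a module isomorphism. It intertwines the two actions of $\GL_n(F)$ up to a rank that tends to $0$ as $m \to \infty$.

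Finally, let $(d_{k,l})$ be a probability distribution. Choose orthogonal idempotents $f_{k,l} \in S$ of ranks $d_{k,l}$, whose sum then converges to $1$. Each non-zero corner $f_{k,l}Sf_{k,l}$ contains $N=k+l$ commuting towers, obtained by distributing the $2 \times 2$ tensor factors of a single tower. By completeness they define commuting unital homomorphisms from $R$ to this corner. Compose the last $l$ of them with the transposition of $R$, and call the resulting maps $\psi_1,\ldots,\psi_N$. Then $X \defeq \bigoplus_{w \in W}w\,f_{k,l}S$, with $\phi_i(x)$ acting on the summand $w$ through $\psi_{w^{-1}(i)}(x)$, is a $(k,l)$-module with $X_W \cong f_{k,l}S$. The completed direct sum of these representations is a continuous homomorphism $G \to \GL(S)$ with the prescribed numbers.
\end{proof}

\end{document}
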